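# An elementary proof of the uniform Bahadur representation for local polynomial quantile estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerre and Sabbah proved a Bahadur representation for local polynomial quantile estimators that is uniform in the quantile level, the bandwidth and the covariate. We give a short, self-contained proof. Its only probabilistic tools are Markov's inequality and a union bound over one grid. The proof needs weaker assumptions than the original, and it gives a finite-sample bound, hence an almost sure one. Their uniform bias theorem follows in a few more lines.

## 1. The theorem

Let $(X_i,Y_i)$ be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. We make three assumptions, which are implied by Assumptions X, F and K of Guerre and Sabbah [GS].

- **(X)** $X$ has compact support $\mathcal X$, on which its density $f_X$ lies between two positive constants. The set $\mathcal X_0$ is a compact subset of the interior of $\mathcal X$.
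- **(F)** The conditional distribution function $F(y|x)$ of $Y$ has a density $f(y|x)$ that is positive and continuous on $\mathbb R\times\mathcal X$, and $L_0$-Lipschitz in $y$.
- **(K)** The kernel $K\ge0$ is Lipschitz, compactly supported, and positive on some ball.

Fix $[\underline\alpha,\overline\alpha]\subset(0,1)$. Fix $h_0\in(0,1]$ such that $\mathcal X_0+h\operatorname{supp}K\subset\mathcal X$ for all $h\le h_0$. The parameter $\theta=(\alpha,h,x)$ ranges over
$$\Theta=[\underline\alpha,\overline\alpha]\times(0,h_0]\times\mathcal X_0 .$$

Let $U(z)=(z^v/v!)_{|v|\le p}\in\mathbb R^P$ be the vector of monomials of degree at most $p$, and let $\rho_\alpha(y)=y(\alpha-\mathbf 1\{y\le0\})$. Put $Z=(X-x)/h$, and abbreviate $K=K(Z)$ and $U=U(Z)$. For $B\in\mathbb R^P$ define the loss, the score and the curvature:
$$
\begin{aligned}
m(B)&=K\,\{\rho_\alpha(Y-U^\top B)-\rho_\alpha(Y)\},\\
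\psi(B)&=KU\,(\mathbf 1\{Y\le U^\top B\}-\alpha),\\
j(B)&=KUU^\top f(U^\top B\,|\,X).
\end{aligned}
$$
The function $m$ is convex, and $\psi(B)$ is a subgradient of $m$ at every $B$. For a function $\xi$ of $(X,Y)$, define the local averages
$$
A_n\xi=\frac1{nh^d}\sum_{i=1}^n\xi(X_i,Y_i),\qquad A\xi=\frac1{h^d}\,\mathbb E\,\xi(X,Y).
$$
The estimator $\widehat B$ is any minimiser of $A_nm$. Its target $B^*$ is the minimiser of $Am$. Finally, set
$$
S=A_n\psi(B^*),\qquad J=A_nj(B^*),\qquad \delta=\Big(\frac{\log n}{nh^d}\Big)^{1/2}.
$$
All these quantities depend on $\theta$.

**Theorem A.** *Assume (X), (F) and (K). For every $\gamma>0$ there are $C,\delta_0>0$ such that, for every $n\ge3$, the following holds on an event of probability at least $1-n^{-\gamma}$. For all $\theta\in\Theta$ with $\delta\le\delta_0$, the matrix $J$ is invertible, $A_nm$ has a minimiser, and every minimiser satisfies*
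$$
\|\widehat B-B^*+J^{-1}S\|\le C\delta^{3/2}.
$$

This contains the main theorem of [GS], their Theorem 2. In their notation, $B=\mathbf H\mathbf b$ with $\mathbf H=\operatorname{diag}(h^{|v|})$, and $\ell_\alpha=2\rho_\alpha$. The factor 2 cancels in $J^{-1}S$, so their Bahadur remainder is exactly
$$\mathbf E_n(\theta)=(nh^d)^{1/2}(\widehat B-B^*+J^{-1}S).$$
They take $h\in[\underline h_n,\overline h_n]$, where $\overline h_n\to0$ and $\log n/(n\underline h_n^d)\to0$. For large $n$, all such $h$ satisfy $h\le h_0$ and $\delta\le\delta_0$. Theorem A therefore gives their statement,
$$
\sup_{[\underline\alpha,\overline\alpha]\times[\underline h_n,\overline h_n]\times\mathcal X_0}\|\mathbf E_n(\theta)\|
=O_{\mathbb P}\bigg(\Big(\frac{\log^3n}{n\underline h_n^d}\Big)^{1/4}\bigg).
$$
With $\gamma=2$, the Borel–Cantelli lemma shows that the same rate holds almost surely.

## 2. Earlier work and what is new

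Representations of this kind begin with Bahadur [B]. For local polynomials, Chaudhuri [C] and Hong [H] proved pointwise versions. Kong, Linton and Xia [KLX] obtained an almost sure version for mixing data, uniform in $x$, at one level and one bandwidth sequence. Qu and Yoon [QY] treat uniformity in $\alpha$ at a fixed $x$. Joint uniformity in $(\alpha,h,x)$ is due to [GS], and Fan and Guerre [FG] extend the theory to boundary points.

Lee, Song and Whang [LSW] treat uniformity in $\alpha$, $x$ and the law of the data. They state a smaller logarithmic factor for a different expansion, which requires a smooth quantile function and a single undersmoothing bandwidth. We neither use nor reprove that statement.

The proofs in [GS] and [LSW] rest on Massart's maximal inequality under bracketing entropy [M, Theorem 6.8]. The other standard route, used for series estimators in [CVC], has three stages. It proves a preliminary rate, bounds the score at the estimator by counting interpolated observations, and applies empirical process inequalities for Vapnik–Chervonenkis classes.

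The proof below needs none of these steps, and it uses no chaining. There are three simplifications.

1. **The centre is a free variable.** In [GS] the random processes are centred at $B^*(\theta)$, so the regularity of $\theta\mapsto B^*(\theta)$ must first be obtained from the implicit function theorem. We bound deviations at all centres in a fixed ball. It is then enough that $B^*$ is bounded.
2. **One one-sided estimate does all the probabilistic work.** Each cell of a single grid gets one upper envelope, to which we apply Markov's inequality. The exponential parameter is a coordinate of the grid, so the bound adapts to every variance and every bandwidth. This replaces the bracket construction of [GS] (their Lemmas B.1 and B.2) and their four maximal bounds (Propositions A.1 and A.2, Lemmas A.2 and A.3).
3. **Only the sign of the score on a sphere is used.** The same short convexity lemma locates both $B^*$ and $\widehat B$. We never expand the loss or evaluate the score at $\widehat B$.

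The individual devices are classical. A grid combined with an exponential inequality appears in [B]. Locating a convex minimiser from a small sphere around its linear approximation follows Niemiro [N], who works with subgradients, and Hjort and Pollard [HP]. The version for the loss is also used in [GS]. What is new is the reduction of the fully uniform theorem to these devices alone.

The statement also improves on [GS, Theorem 2]. The failure probability is polynomially small, each $h$ gets its own rate rather than that of $\underline h_n$, and no differentiability in $x$ is assumed.

## 3. Proof of Theorem A

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$ or $\theta$. Norms of vectors and matrices are Euclidean.

Where $K\neq0$, both $K$ and $\|U\|$ are at most $C$. Also $f(y|x)\le\sqrt{L_0}$, since $f(\cdot|x)$ is $L_0$-Lipschitz and integrates to one. Finally,
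$$
AK\le C,\qquad A\big[K|U^\top B|^k\big]\ge c\|B\|^k\quad(k=1,2).\tag{1}
$$
To see this, write $A\varphi(Z)=\int\varphi(z)f_X(x+hz)\,dz$ and use (X). The map $B\mapsto(\int K(z)|U(z)^\top B|^kdz)^{1/k}$ is a norm on $\mathbb R^P$, because a nonzero polynomial cannot vanish on a ball. It is therefore equivalent to the Euclidean norm.

### Convexity

**Lemma 1.** *Let $\varphi:\mathbb R^P\to\mathbb R$ be convex, let $G(B)$ be a subgradient of $\varphi$ at $B$, and let $\varepsilon>0$. Suppose that $e^\top G(B_0+\varepsilon e)>0$ for every unit vector $e$. Then $\varphi$ has a minimiser, and all minimisers lie within $\varepsilon$ of $B_0$.*

*Proof.* For $t>\varepsilon$,
$$\varphi(B_0+te)-\varphi(B_0+\varepsilon e)\ge(t-\varepsilon)\,e^\top G(B_0+\varepsilon e)>0 .$$
So every point outside the closed ball is strictly worse than some point of the ball. On the ball, the continuous function $\varphi$ attains its minimum. ∎

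**Lemma 2.** *There are $R,\kappa>0$ such that, for all $\theta\in\Theta$, the minimiser $B^*$ exists, is unique, and satisfies*
$$\|B^*\|\le R,\qquad A\psi(B^*)=0,\qquad Aj(B^*)\succeq2\kappa I .$$

*Proof.* By dominated convergence, $Am$ has gradient
$$A\psi(B)=A\big[KU\,(F(U^\top B|X)-\alpha)\big]$$
and Hessian $Aj(B)$. The Hessian is positive definite, so there is at most one minimiser.

Let $\eta=\frac12\min(\underline\alpha,1-\overline\alpha)$. The continuous functions $x'\mapsto\int_{-M}^Mf(y|x')\,dy$ increase to $1$ as $M\to\infty$. By Dini's theorem, some $M$ makes this integral at least $1-\eta$ on all of $\mathcal X$. Then
$$
F(y|X)-\alpha\ge\eta\ \text{ for }y\ge M,\qquad F(y|X)-\alpha\le-\eta\ \text{ for }y\le-M.\tag{2}
$$
Hence $y\,(F(y|X)-\alpha)\ge\eta|y|-2M$ for every $y$. Take $y=U^\top B$ and use (1) to get
$$B^\top A\psi(B)\ge c\|B\|-C .$$
This is positive on a sphere $\|B\|=R$ whose radius does not depend on $\theta$. By Lemma 1, $B^*$ exists and $\|B^*\|\le R$. The gradient vanishes at $B^*$.

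Where $K\ne0$ we now have $|U^\top B^*|\le C$, so $f(U^\top B^*|X)\ge c$ by compactness. The last claim follows from (1). ∎

### The probabilistic estimate

Define the linearisation error of the score,
$$r(B,B')=\psi(B')-\psi(B)-j(B)(B'-B).$$

**Lemma 3.** *For every $\gamma>0$ there is $C$ such that, for every $n\ge3$, the following holds on an event of probability at least $1-n^{-\gamma}$. For all $\theta\in\Theta$ with $\delta\le1$, all $\|B\|,\|B'\|\le R+1$, all $\lambda\in(0,1]$, and each $\xi\in\{\psi(B),\,j(B),\,r(B,B')\}$,*
$$
\|A_n\xi-A\xi\|\le C\big(\lambda\,A\|\xi\|^2+\delta^2/\lambda\big).\tag{3}
$$

*Proof.* Fix one of the three choices of $\xi$ and one of its entries $\xi_l$. Allow $\lambda\in[-1,1]$, and put
$$t=(\theta,B,B',\lambda),\qquad g_t=\lambda\xi_l .$$
The index $t$ ranges over a bounded subset $T$ of a Euclidean space of fixed dimension. On $T$ we have $h\ge h^d\ge1/n$, because $\delta\le1$. We can write
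$$
g_t=a_t+b_t\mathbf 1\{Y\le q_t\}+b'_t\mathbf 1\{Y\le q'_t\},\qquad q_t=U^\top B,\quad q'_t=U^\top B',
$$
where $a_t,b_t,b'_t$ are functions of $X$ bounded by $C$.

*The grid.* For $X\in\mathcal X$, the vector $Z$ is bounded by $Cn$ and is $Cn^2$-Lipschitz in $t$. The five functions $a_t,b_t,b'_t,q_t,q'_t$ are built from $Z$ and $t$ by a fixed number of sums, products, and compositions with the bounded Lipschitz functions $K(\cdot)$ and $f(\cdot|X)$. They are therefore $n^C$-Lipschitz in $t$, uniformly in $X$. So we can cut $T$ into at most $n^C$ nonrandom cells, on each of which all five vary by at most $1/n$.

Pick a point $\tau$ in each cell, and set
$$
D=\frac3n+C\,\mathbf 1\{|Y-q_\tau|\le1/n\}+C\,\mathbf 1\{|Y-q'_\tau|\le1/n\},\qquad g^+=g_\tau+D .
$$
For $t$ in the cell, $\mathbf 1\{Y\le q_t\}$ can differ from $\mathbf 1\{Y\le q_\tau\}$ only if $|Y-q_\tau|\le1/n$, and likewise for $q'$. Thus $|g_t-g_\tau|\le D$. Since $f(y|x)$ is bounded, we obtain
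$$
g_t\le g^+\le g_t+2D,\qquad \mathbb ED\le C/n.\tag{4}
$$

*The union bound.* By independence and Markov's inequality, for every $k>0$,
$$
\mathbb P\Big(\sum_ig^+(X_i,Y_i)>n\log\mathbb E\exp(g^+)+k\log n\Big)\le n^{-k}.
$$
Choose the constant $k$ so large that, with probability at least $1-n^{-\gamma}$, none of these events occurs for any cell, any choice of $\xi$, or any entry. We work on this event.

Since $g_t$ and $D$ are bounded by a constant, (4) gives
$$\exp(g^+)\le\exp(g_t)+CD\le1+g_t+Cg_t^2+CD .$$
Take expectations, and use $\log y\le y-1$ and $n\,\mathbb ED\le C$. For every $t\in T$ we get
$$
\sum_ig_t(X_i,Y_i)\le\sum_ig^+(X_i,Y_i)\le n\,\mathbb Eg_t+Cn\,\mathbb Eg_t^2+C\log n .
$$
Dividing by $nh^d$ yields
$$\lambda\,(A_n\xi_l-A\xi_l)\le C\lambda^2A\xi_l^2+C\delta^2 .$$
Use both signs of $\lambda$, divide by $|\lambda|$, and sum over the entries. ∎

### Conclusion

Work on the event of Lemma 3, and take any $\theta$ with $\delta\le\delta_0\le1$. The rest of the argument is deterministic. We will decrease $\delta_0$ finitely many times, and the other constants do not depend on it.

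*Step 1: the linear term is $O(\delta)$.* By (1), $A\|\psi(B^*)\|^2$ and $A\|j(B^*)\|^2$ are at most $C$. Since $A\psi(B^*)=0$, inequality (3) with $\lambda=\delta$ gives
$$\|S\|\le C\delta,\qquad\|J-Aj(B^*)\|\le C\delta .$$
For small $\delta_0$, Lemma 2 then gives $J\succeq\kappa I$. Hence $\Delta=-J^{-1}S$ is well defined, and $\|\Delta\|\le C_1\delta$ for a constant $C_1$.

*Step 2: the score is linear up to $O(\delta^{3/2})$.* Let $\|u\|\le(C_1+1)\delta$, which is at most $1$ for small $\delta_0$. Put $q=U^\top B^*$ and $q'=q+U^\top u$. Then
$$
r:=r(B^*,B^*+u)=KU\,\big[\mathbf 1\{Y\le q'\}-\mathbf 1\{Y\le q\}-f(q|X)(q'-q)\big].
$$
Condition on a value of $X$ with $K\ne0$, so that $|q'-q|\le C\delta$. The bracket has conditional mean
$$\int_q^{q'}\big(f(y|X)-f(q|X)\big)\,dy,$$
which is at most $C\delta^2$ in absolute value by (F). Its conditional second moment is at most $C\delta$, because the two indicators differ with probability at most $C\delta$. Hence $\|Ar\|\le C\delta^2$ and $A\|r\|^2\le C\delta$. Inequality (3) with $\lambda=\delta^{1/2}$ now gives, for all such $u$ and a constant $C_2$,
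$$
\|A_n\psi(B^*+u)-S-Ju\|=\|A_nr\|\le C_2\delta^{3/2}.\tag{5}
$$

*Step 3: the score points outward.* Let $\varepsilon=2C_2\delta^{3/2}/\kappa$, which is at most $\delta$ for small $\delta_0$. For a unit vector $e$, apply (5) to $u=\Delta+\varepsilon e$. Since $S+Ju=\varepsilon Je$,
$$
e^\top A_n\psi(B^*+\Delta+\varepsilon e)\ge\kappa\varepsilon-C_2\delta^{3/2}>0 .
$$
By Lemma 1, $A_nm$ has a minimiser, and every minimiser lies within $\varepsilon$ of $B^*+\Delta=B^*-J^{-1}S$. This proves Theorem A. ∎

**Remark (boundary points).** We used that $\mathcal X_0$ lies in the interior of $\mathcal X$ only to obtain (1). So Theorem A holds for every $\mathcal X_0\subset\mathcal X$ on which (1) holds uniformly.

For example, suppose that $\mathcal X$ is a convex body and that $K(z)\ge c$ on the unit ball. For all $x\in\mathcal X$ and $h\le1$, the intersection of $(\mathcal X-x)/h$ with the unit ball contains a ball of fixed radius. Compactness in the centre of that ball and in $B/\|B\|$ gives (1). In this case one may take $\mathcal X_0=\mathcal X$.

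## 4. The bias theorem

For completeness we also prove Theorem 1 of [GS]. As in [GS], we linearise the first-order condition. Lemma 2 takes the place of their implicit function argument.

Let $Q(\alpha|x)$ be the conditional quantile function. For $s>0$, let $\lfloor s\rfloor$ be the largest integer strictly below $s$.

**Theorem B.** *Assume (X), (F), (K) and $\lfloor s\rfloor\le p$. Suppose that, for every $\alpha\in[\underline\alpha,\overline\alpha]$, the function $Q(\alpha|\cdot)$ is $\lfloor s\rfloor$ times continuously differentiable, and its derivatives of order $\lfloor s\rfloor$ are Hölder with exponent $s-\lfloor s\rfloor$ and constant $L$. Define $B^\circ_v=h^{|v|}\partial_x^vQ(\alpha|x)$ for $|v|\le\lfloor s\rfloor$, and $B_v^\circ=0$ otherwise. Then*
$$\|B^*-B^\circ\|\le CLh^s\qquad\text{for all }\theta\in\Theta .$$

Dividing coordinate $v$ by $h^{|v|}$ gives the bias bound $CLh^{s-|v|}$ of [GS].

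*Proof.* Write $Q=Q(\alpha|X)$, so that $F(Q|X)=\alpha$. By (2), $|Q|\le M$. Where $K\neq0$, Taylor's formula gives $|Q-U^\top B^\circ|\le CLh^s$, and Lemma 2 gives $|U^\top B^*|\le C$. On that set, therefore,
$$F(U^\top B^*|X)-\alpha=w\,(U^\top B^*-Q),\qquad c\le w\le C,$$
where $w$ is the average of $f(\cdot|X)$ between $Q$ and $U^\top B^*$.

Put $u=B^*-B^\circ$. The identity $u^\top A\psi(B^*)=0$ reads
$$
A\big[Kw\,(U^\top u)^2\big]=A\big[Kw\,(U^\top u)(Q-U^\top B^\circ)\big].
$$
By (1), the left side is at least $c\|u\|^2$ and the right side is at most $CLh^s\|u\|$. ∎
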